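\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{dsfont,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}^{\mathrm I,\omega}_N}
\newcommand{\Ninf}{\mathcal{N}^{\mathrm I}_{\infty}}
\newcommand{\lone}{l_{N,>}^{1,\omega}}
\newcommand{\ltwo}{l_{N,>}^{2,\omega}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\begin{document}

\begin{center}
{\Large\bf On a short proof of the gap criterion for type-I Bose--Einstein condensation in random potentials}

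\vspace*{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the non-interacting Bose gas in a random potential in $d$ dimensions. Kerner, Pechmann, and Spitzer showed that a gap condition on the lowest one-particle energies implies type-I Bose--Einstein condensation in probability and in the $r$th mean. We give a short, self-contained proof of their theorem. It traps the density of excited particles between the densities of two auxiliary gases with non-random chemical potentials, both of which tend to the critical density. Neither generalized condensation nor the convergence of the chemical potential has to be known beforehand. As an example we treat the Luttinger--Sy model.
\end{abstract}

\section{Introduction}

When the density of an ideal Bose gas exceeds a critical value, the surplus particles gather in an arbitrarily narrow band of energies at the bottom of the one-particle spectrum. This is known as generalized Bose--Einstein condensation (g-BEC). It leaves open how the surplus is shared among the states in the band. The number of macroscopically occupied states may be finite and positive, infinite, or zero, and the condensate is accordingly of type I, II, or III \cite{BLP86}.

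For gases in random potentials the question goes back to Kac and Luttinger \cite{KL73,KL74}, who conjectured a macroscopic occupation of the ground state. Lenoble, Pastur, and Zagrebnov \cite{LPZ04} showed that Lifshitz tails produce g-BEC in every dimension. Kerner, Pechmann, and Spitzer \cite[Theorem~2.7]{KPS20} then proved that the condensate is of type I if the lowest eigenvalues satisfy a ``gap condition''. Gap estimates of this kind were obtained by Pechmann \cite{Pec20} for soft Poisson obstacles in one dimension and by Sznitman \cite{Szn23} for hard Poisson obstacles in dimensions $d\ge2$. Sznitman combined his estimate with the criterion of \cite{KPS20} to settle the conjecture for that model. Repulsive interactions can change the type of the condensate \cite{BKPS26}.

The proof in \cite{KPS20} develops a method from \cite{KPS19}. It starts from the theory of g-BEC: the almost sure convergence of the chemical potential, and limit theorems for the density of particles above a fixed energy \cite[Theorem~2.5, Lemmata~A.1 and~A.2]{KPS20}. It then bounds the expected condensate density from below by decomposing both the probability space and the energy axis. A last step combines this with an almost sure upper bound to obtain convergence in probability.

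In this paper we show that these steps can be replaced by one two-sided inequality in finite volume. We raise all eigenvalues below a small threshold $a_N$ to $a_N$, and we fill the resulting levels at a non-random chemical potential $sa_N$, $s<1$. The true density of excited particles lies, up to small errors, between two such auxiliary densities (Proposition~\ref{PropBounds}). This follows term by term from the monotonicity of the Bose function. Each auxiliary density is a linear functional of the integrated density of states and tends to the critical density (Proposition~\ref{PropLimit}). The theorem follows at once.

Section~\ref{SecMain} contains the model and the proof of the criterion, Theorem~\ref{MainResult}. In Section~\ref{SecLS} we check its hypotheses for the Luttinger--Sy model. Appendix~\ref{App} proves two standard eigenvalue counts and a lemma on Poisson points that is needed only for the example.

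Let us finally say what is borrowed. The threshold $a_N$, the first-moment estimate for the levels below it, and the observation that $E-\mu$ is at least a fixed multiple of $E$ above it are taken from the proof of \cite[Proposition~2.6]{KPS20}; see also \cite{KPS19}. Deducing condensation from the saturation of the excited levels is Einstein's argument, of which rigorous versions can be found in \cite{LW79,BLP86}. Our contribution is the two-sided comparison, which makes the theory of g-BEC unnecessary.

\section{The model and the main result}\label{SecMain}

We use the notation of \cite{KPS20}. Fix a dimension $d\in\mathds N$, a particle density $\rho>0$, and an inverse temperature $\beta>0$. For $N\in\mathds N$ put $L_N:=N/\rho$ and $\Lambda_N:=(-L_N^{1/d}/2,L_N^{1/d}/2)^d$. The one-particle Hamiltonian is
\[
H_{N,\omega}=-\Delta+V_\omega\quad\text{on } L^2(\Lambda_N)
\]
with Dirichlet boundary conditions, where $V_\omega$ is a random potential on a probability space $(\Omega,\mathscr A,\Prob)$. Singular potentials are allowed and are understood through quadratic forms. Almost surely, $H_{N,\omega}$ is supposed to have purely discrete spectrum $0<E_N^{1,\omega}\le E_N^{2,\omega}\le\dots$, listed with multiplicity.

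For the notion of a random potential, \cite{KPS20} refers to \cite[Chapter~1]{PF92}, whose framework, like that of \cite{LPZ04}, is stationary and ergodic. We admit a larger class. Throughout, $V_\omega$ is \emph{stationary}, meaning that its law is invariant under translations by $\mathds Z^d$, \emph{or bounded from below} by a non-random constant. The examples in \cite{KPS20} have both properties. Potentials with neither property are discussed in Remarks~\ref{RemTail} and~\ref{RemExample}.

The density of states and the integrated density of states are
\[
\mathcal N_N^\omega:=\frac1{L_N}\sum_{j\ge1}\delta_{E_N^{j,\omega}}\ ,\qquad \NN(E):=\mathcal N_N^\omega\big((-\infty,E)\big)\ .
\]
Let $\nu>0$ be a constant (the intensity, in Poisson models) and let $\gamma_d$ be the principal Dirichlet eigenvalue of $-\Delta$ in a ball of volume one. Given $0<\eta_1<1$, we abbreviate
\begin{equation}\label{DefA}
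a_N:=\left(\frac{(1+\eta_1/2)\,\nu\gamma_d^{d/2}}{\ln L_N}\right)^{2/d}\ ,\qquad
\theta:=\left(\frac{1+\eta_1/4}{1+\eta_1/2}\right)^{2/d}\in(0,1)\ .
\end{equation}
Whenever $a_N$ appears, $N$ is so large that $L_N>1$ and $a_N\le1$.

\begin{assumptions}\label{Ass}\
\begin{enumerate}[(i)]
\item\label{A1} Almost surely, $\mathcal N_N^\omega$ converges vaguely to a non-random Radon measure $\mathcal N_\infty$. We write $\Ninf(E):=\mathcal N_\infty((-\infty,E))$.
\item\label{A2} For some $c_1,\widetilde E>0$, the bound $\E\,\NN(E)\le c_1\Ninf(E)$ holds whenever $N\in\mathds N$ and $0<E\le\widetilde E$.
\item\label{A3} For some $0<\eta_1<1$, fixed from now on, $\lim_{N\to\infty}N^{1-\eta_1}\Ninf(a_N)=0$.
\end{enumerate}
\end{assumptions}

These are items (ii)--(iv) of \cite[Assumptions~2.2]{KPS20}. The remaining item, that $E_N^{1,\omega}\to0$ almost surely, will not be needed. Since all the measures vanish on $(-\infty,0)$, \eqref{A1} says that, almost surely, $\NN(E)\to\Ninf(E)$ at every continuity point of $\Ninf$. By \eqref{A3}, $\mathcal N_\infty$ has no mass on $(-\infty,0]$.

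For $E>0$, the Bose function and its negative derivative satisfy
\begin{equation}\label{DefB}
\B(E):=\frac1{\e^{\beta E}-1}\le\frac1{\beta E}\ ,\qquad
b(E):=-\B'(E)=\frac{\beta\e^{-\beta E}}{(1-\e^{-\beta E})^2}\le\frac1{\beta E^2}\ .
\end{equation}
The critical density is
\begin{equation}\label{DefRhoc}
\rho_c(\beta):=\int_{(0,\infty)}\B(E)\,\ud\mathcal N_\infty(E)=\int_0^\infty b(E)\,\Ninf(E)\,\ud E\ ,
\end{equation}
where we used $\B(x)=\int_x^\infty b(E)\,\ud E$ and Tonelli's theorem. The grand-canonical occupation numbers $n_N^{j,\omega}$ and the chemical potential $\mu_N^\omega<E_N^{1,\omega}$ are defined by
\[
n_N^{j,\omega}:=\B(E_N^{j,\omega}-\mu_N^\omega)\ ,\qquad \sum_{j\ge1}n_N^{j,\omega}=N\ .
\]
For $c_2\in\mathds N$ and $c_3>0$, the gap event of \cite{KPS20} reads, in the notation \eqref{DefA},
\[
\Omega_N^{c_2,c_3}:=\Big\{\omega\in\Omega:\ E_N^{c_2+1,\omega}-E_N^{1,\omega}\ge c_3N^{-1+\eta_1}\ \text{ and }\ E_N^{1,\omega}\le\theta a_N\Big\}\ .
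\]

We want to determine the density of excited particles,
\[
R_N^\omega:=\frac1{L_N}\sum_{j>c_2}n_N^{j,\omega}=\rho-\frac1{L_N}\sum_{j=1}^{c_2}n_N^{j,\omega}\ .
\]
We compare it with the auxiliary densities
\begin{equation}\label{DefF}
F_N^\omega(s):=\frac1{L_N}\sum_{j\ge1}\B\big(\max\{E_N^{j,\omega},a_N\}-sa_N\big)
=\int_{a_N}^\infty b(E-sa_N)\,\NN(E)\,\ud E\ ,
\end{equation}
where $s<1$. The second equality is again Tonelli's theorem.

\begin{prop}[Two-sided bound]\label{PropBounds}
Almost surely,
\begin{equation}\label{Lower}
R_N^\omega\ge\min\{\rho,F_N^\omega(-1)\}-\frac{c_2}{\beta a_NL_N}\ ,
\end{equation}
and on $\Omega_N^{c_2,c_3}$,
\begin{equation}\label{Upper}
R_N^\omega\le F_N^\omega(\theta)+\frac{N^{1-\eta_1}}{\beta c_3}\,\NN(a_N)\ .
\end{equation}
\end{prop}

\begin{proof}
If $\mu_N^\omega\le-a_N$, then every occupation number is at most $\B(a_N)\le(\beta a_N)^{-1}$, so $R_N^\omega\ge\rho-c_2/(\beta a_NL_N)$. If $\mu_N^\omega>-a_N$, then $n_N^{j,\omega}$ is at least the $j$th term of the sum defining $F_N^\omega(-1)$. Each of the first $c_2$ terms of that sum is at most $\B(a_N)$, so $R_N^\omega\ge F_N^\omega(-1)-c_2/(\beta a_NL_N)$. This proves \eqref{Lower}.

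On $\Omega_N^{c_2,c_3}$ we have $\mu_N^\omega<E_N^{1,\omega}\le\theta a_N$ and
\begin{equation}\label{Single}
n_N^{j,\omega}\le\B\big(E_N^{c_2+1,\omega}-E_N^{1,\omega}\big)\le\frac{N^{1-\eta_1}}{\beta c_3}\qquad\text{for all } j>c_2\ .
\end{equation}
We use \eqref{Single} for the indices $j>c_2$ with $E_N^{j,\omega}<a_N$, of which there are at most $L_N\NN(a_N)$. If $E_N^{j,\omega}\ge a_N$, then $n_N^{j,\omega}\le\B(E_N^{j,\omega}-\theta a_N)$, which is the $j$th term of the sum defining $F_N^\omega(\theta)$. This proves \eqref{Upper}.
\end{proof}

\begin{prop}[Limit of the auxiliary densities]\label{PropLimit}
Let Assumptions~\ref{Ass} hold and let $\rho_c(\beta)<\infty$. Then $F_N^\omega(s)\to\rho_c(\beta)$ in probability for every $s<1$.
\end{prop}

\begin{proof}
We pass to the limit under the integral in \eqref{DefF}. Its kernel $b_N(E):=b(E-sa_N)\mathds 1_{(a_N,\infty)}(E)$ tends to $b(E)$ for every $E>0$. Put $\lambda:=\min\{1,1-s\}$. For $E>a_N$ we have $E-sa_N\ge\lambda E$, hence $1-\e^{-\beta(E-sa_N)}\ge\lambda(1-\e^{-\beta E})$ by concavity. Since $sa_N\le1$, the formula for $b$ gives
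\[
b_N\le Cb\ ,\qquad C:=\e^\beta\lambda^{-2}\ .
\]

Next, with the non-decreasing function $G(E):=\sup_N\E\,\NN(E)$, the product $bG$ is integrable on $(0,\infty)$. Indeed, $a_k$ decreases to zero only logarithmically. So for large $k$ and $a_{k+1}<E\le a_k$, Assumptions~\ref{Ass}~\eqref{A2} and~\eqref{A3} give
\[
G(E)\le c_1\Ninf(a_k)\le k^{-1+\eta_1}\le a_{k+1}^2\le E^2\ .
\]
Thus $bG\le1/\beta$ near zero. Away from zero $bG$ is integrable because, by the min-max principle (Lemma~\ref{LemmaCount}), $G$ is bounded by a polynomial or by a multiple of $\Ninf$.

Now let $I:=[1/M,M]$ with $M>1$. Almost surely, the functions $\NN$ converge to $\Ninf$ almost everywhere and, being monotone, are uniformly bounded on $I$. By bounded convergence,
\begin{equation}\label{Compact}
\lim_{N\to\infty}\int_I b_N\,\NN\,\ud E=\int_I b\,\Ninf\,\ud E\qquad\text{almost surely.}
\end{equation}
Outside $I$ we take expectations. Together with \eqref{DefRhoc} this yields
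\[
\limsup_{N\to\infty}\,\E\min\big\{1,|F_N^\omega(s)-\rho_c(\beta)|\big\}\le\int_{(0,\infty)\setminus I}b\,\big(CG+\Ninf\big)\,\ud E\ ,
\]
and the right-hand side tends to zero as $M\to\infty$.
\end{proof}

We can now prove the criterion \cite[Theorem~2.7]{KPS20}.

\begin{theorem}[Type-I BEC in probability]\label{MainResult}
Let Assumptions~\ref{Ass} hold and let $\rho>\rho_c(\beta)$. Suppose that there are $c_2\in\mathds N$ and $c_3>0$ with
\begin{equation}\label{Gap}
\lim_{N\to\infty}\Prob\big(\Omega_N^{c_2,c_3}\big)=1\ .
\end{equation}
Then, for every $\eta>0$,
\begin{equation}\label{Main1}
\lim_{N\to\infty}\Prob\left(\bigg|\frac1N\sum_{j=1}^{c_2}n_N^{j,\omega}-\frac{\rho-\rho_c(\beta)}{\rho}\bigg|<\eta\right)=1
\end{equation}
and
\begin{equation}\label{Main2}
\lim_{N\to\infty}\Prob\left(\sup_{j\ge c_2+1}\frac{n_N^{j,\omega}}N\ge\eta\right)=0\ .
\end{equation}
\end{theorem}

\begin{proof}
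The last term in \eqref{Lower} tends to zero because $a_NL_N\to\infty$. The last term in \eqref{Upper} tends to zero in mean by Assumptions~\ref{Ass}~\eqref{A2} and~\eqref{A3}. By Proposition~\ref{PropLimit} and $\rho>\rho_c(\beta)$, both bounds therefore converge to $\rho_c(\beta)$ in probability. By \eqref{Gap}, so does $R_N^\omega$. This is \eqref{Main1}, since $N^{-1}\sum_{j\le c_2}n_N^{j,\omega}=1-R_N^\omega/\rho$. Dividing \eqref{Single} by $N$ gives \eqref{Main2}.
\end{proof}

The further conclusions drawn in \cite[Corollaries~2.9 and~2.10]{KPS20} follow as they do there.

\begin{cor}[Type-I BEC in the $r$th mean]\label{CorMean}
Under the hypotheses of Theorem~\ref{MainResult}, for all $r\ge1$ and $i\ge c_2+1$,
\[
\lim_{N\to\infty}\E\,\bigg|\frac1N\sum_{j=1}^{c_2}n_N^{j,\omega}-\frac{\rho-\rho_c(\beta)}\rho\bigg|^r=0\ ,\qquad
\lim_{N\to\infty}\E\,\bigg|\frac{n_N^{i,\omega}}N\bigg|^r=0\ .
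\]
Moreover, $\limsup_{N\to\infty}n_N^{1,\omega}/N\ge(\rho-\rho_c(\beta))/(c_2\rho)>0$ almost surely.
\end{cor}

\begin{proof}
The random variables under the expectations are bounded by one and tend to zero in probability. For the last claim, take a subsequence along which the convergence in \eqref{Main1} is almost sure, and note that $n_N^{1,\omega}$ is the largest occupation number.
\end{proof}

\begin{remark}\label{RemTail}
The argument covers every potential for which the conclusion is true. Stationarity or semi-boundedness was used only for the energies $E>M$ in Proposition~\ref{PropLimit}, and there it suffices that
\begin{equation}\label{Tail}
\lim_{M\to\infty}\limsup_{N\to\infty}\,\E\min\Big\{1,\int_M^\infty b\,\NN\,\ud E\Big\}=0\ .
\end{equation}
Conversely, let $V_\omega$ be any potential satisfying Assumptions~\ref{Ass}, and suppose that \eqref{Main1} holds with $\rho>\rho_c(\beta)$. Then \eqref{Lower} gives $F_N^\omega(-1)\le\rho_c(\beta)+o(1)$, where $o(1)$ tends to zero in probability. For $E\ge1$ we have $b(E+a_N)\ge c\,b(E)$ with $c:=\e^{-\beta}(1-\e^{-\beta})^2$. Subtracting \eqref{Compact}, we obtain
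\[
c\int_M^\infty b\,\NN\,\ud E\le\rho_c(\beta)-\int_{1/M}^Mb\,\Ninf\,\ud E+o(1)\ ,
\]
and \eqref{Tail} follows from \eqref{DefRhoc}.
\end{remark}

\section{An example: the Luttinger--Sy model}\label{SecLS}

Let $d=1$ and let $\dots<\hat x_0<0<\hat x_1<\dots$ be the points of a Poisson process of intensity $\nu$. In the Luttinger--Sy model \cite{LS73}, $H_{N,\omega}$ is the direct sum of the Dirichlet Laplacians on the pieces into which these points cut $\Lambda_N$. A piece of length $l$ contributes the eigenvalues $(\pi n/l)^2$, $n\in\mathds N$. The spacings $\hat l_j:=\hat x_{j+1}-\hat x_j$, $j\ne0$, are independent and exponentially distributed with parameter $\nu$ \cite[Section~4.1]{Kin93}. We write $\lone$ and $\ltwo$ for the lengths of the longest and the second longest piece.

Type-I condensation in this model was studied in \cite{LZ07}, with a different thermodynamic limit, and the gap condition is due to \cite[Theorem~3.1]{KPS20}. Both papers use the exact law of the difference between the two largest of finitely many exponential variables. We use a union bound over pairs instead.

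\begin{theorem}[Gap condition in the Luttinger--Sy model]\label{ThmLS}
For every $0<\eta_1<1$, the Luttinger--Sy model satisfies Assumptions~\ref{Ass}, and \eqref{Gap} holds with $c_2=c_3=1$. Hence, for $\rho>\rho_c(\beta)$, the fraction $n_N^{1,\omega}/N$ tends to $1-\rho_c(\beta)/\rho$ and $n_N^{2,\omega}/N$ tends to zero, in probability and in the $r$th mean.
\end{theorem}

\begin{proof}
An interval of length $\hat l_j$ carries on average $\sum_{n\ge1}\e^{-\nu\pi n/\sqrt E}$ eigenvalues below $E>0$. The count for $\Lambda_N$ lies between the total count of the intervals contained in $\Lambda_N$ and that of the intervals meeting $\Lambda_N$. The strong law of large numbers, applied to the spacings and to these counts for rational $E$, gives Assumption~\ref{Ass}~\eqref{A1} with the well-known limit
\begin{equation}\label{IDS}
\Ninf(E)=\frac{\nu}{\e^{\nu\pi/\sqrt E}-1}\ .
\end{equation}
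Item~\eqref{A2} follows from Lemma~\ref{LemmaCount}~(b). Since $\gamma_1=\pi^2$, we have $\Ninf(a_N)=\nu/(L_N^{1/(1+\eta_1/2)}-1)$, and \eqref{A3} follows from $1/(1+\eta_1/2)>1-\eta_1$.

Put $t_N:=\nu^{-1}\ln(L_N/\ln L_N)$ and $h_N:=(\ln L_N)^{-3}$. By Lemma~\ref{LemmaLengths}, with probability tending to one, $t_N\le\lone\le2t_N$ and $\ltwo\le\lone-h_N$. Now $E_N^{1,\omega}=(\pi/\lone)^2$ and $E_N^{2,\omega}=(\pi/\max\{\lone/2,\ltwo\})^2$. On this event and for large $N$ we thus have
\begin{equation}\label{GapLS}
E_N^{1,\omega}\le\frac{\pi^2}{t_N^2}\ ,\qquad
E_N^{2,\omega}-E_N^{1,\omega}\ge\frac{\pi^2}{(\lone-h_N)^2}-\frac{\pi^2}{(\lone)^2}\ge\frac{2\pi^2h_N}{(2t_N)^3}\ .
\end{equation}
As $\nu t_N/\ln L_N\to1$, the first bound is eventually below $\theta a_N=((1+\eta_1/4)\nu\pi/\ln L_N)^2$. The second is of order $(\ln L_N)^{-6}$ and eventually exceeds $N^{-1+\eta_1}$. This proves \eqref{Gap}, and Theorem~\ref{MainResult} and Corollary~\ref{CorMean} apply.
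\end{proof}

\begin{remark}\label{RemExample}
A variant of this model shows that Theorem~\ref{MainResult} is false for completely arbitrary potentials, so that a convention like the one in Section~\ref{SecMain} is needed in \cite{KPS20} as well. Keep the Luttinger--Sy model on $(-\infty,0)$. For each $k\in\mathds N$, divide $(k-1,k)$ into $m_k:=\lceil\e^{k^2}\rceil$ equal pieces with Dirichlet conditions at all endpoints, and set $V_\omega:=k-\pi^2m_k^2$ there. The lowest eigenvalue on $(k-1,k)$ is then $k$, with multiplicity $m_k$.

The positive half-line contributes no eigenvalue below $1$, and a number bounded in $N$ below any fixed energy. Hence $E_N^{1,\omega}\to0$ almost surely, and Assumptions~\ref{Ass} hold with $\widetilde E=1$ and one half of \eqref{IDS}. The gap condition follows from \eqref{GapLS} with $L_N/2$ in place of $L_N$. However, $m_k\B(k-\mu_N^\omega)\le N$ for $k=\lfloor L_N/2\rfloor$. This forces $\mu_N^\omega\to-\infty$, and so $n_N^{1,\omega}\to0$ at every density.
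\end{remark}

\appendix

\section{Auxiliary results}\label{App}

The first lemma records two standard consequences of the min-max principle; for part (b) compare \cite[Theorem~5.25]{PF92}.

\begin{lemma}\label{LemmaCount}
Let $N\in\mathds N$ and $E>0$.
\begin{enumerate}[(a)]
\item If $V_\omega\ge-v$ for a constant $v\ge0$, then $\NN(E)\le\pi^{-d}(E+v)^{d/2}$.
\item If $V_\omega$ is stationary and Assumption~\ref{Ass}~\eqref{A1} holds, then $\E\,\NN(E)\le q^d\Ninf(E)$, where $q:=\lceil1+\rho^{1/d}\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=L_N^{1/d}$. The Dirichlet Laplacian on $\Lambda_N$ has the eigenvalues $\pi^2|n|^2/\ell^2$, $n\in\mathds N^d$. At most $(\ell\sqrt{E+v}/\pi)^d$ of them lie below $E+v$, which gives (a).

For (b), note that $\lceil\ell\rceil\le q\ell$. For odd $k$ and $N_k:=(kq)^dN$, the cube $\Lambda_{N_k}$ therefore contains $k^d$ disjoint translates of $\Lambda_N$ by vectors in $\lceil\ell\rceil\mathds Z^d$. Their integrated densities of states $Y_1,\dots,Y_{k^d}$ at $E$ all have the law of $\NN(E)$. Additional Dirichlet conditions raise the eigenvalues, so for every $K>0$,
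\[
\frac1{k^d}\sum_{i=1}^{k^d}\min\{K,Y_i\}\le\min\big\{K,q^d\mathcal N_{N_k}^{\mathrm I,\omega}(E)\big\}\ .
\]
Take expectations and let first $k\to\infty$ and then $K\to\infty$. This proves (b) at the continuity points of $\Ninf$. Both sides of (b) are left-continuous, so it holds for all $E$.
\end{proof}

The second lemma uses the notation of Section~\ref{SecLS}.

\begin{lemma}\label{LemmaLengths}
Let $t_N=\nu^{-1}\ln(L_N/\ln L_N)$ and $h_N=(\ln L_N)^{-3}$. Then
\[
\lim_{N\to\infty}\Prob\big(t_N\le\lone\le2t_N\ \text{ and }\ \ltwo\le\lone-h_N\big)=1\ .
\]
\end{lemma}

\begin{proof}
Write $L,t,h$ for $L_N,t_N,h_N$, and put $p:=\e^{-\nu t}=(\ln L)/L$ and $J:=\{j\in\mathds Z:1\le|j|\le\nu L\}$. Each of the following statements holds with probability tending to one.
\begin{enumerate}[(1)]
\item The intervals $(\hat x_j,\hat x_{j+1})$ with $|j|\le\nu L/4$ lie in $\Lambda_N$, and those with $|j|>\nu L$ do not meet it. This is the law of large numbers.
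\item The intervals containing $0$ and $\pm L/2$ are shorter than $t-h$. By stationarity, the law of each of these lengths does not depend on $N$.
\item Some $\hat l_j$ with $1\le|j|\le\nu L/4$ is at least $t$. This fails with probability $(1-p)^{2\lfloor\nu L/4\rfloor}$, and $Lp\to\infty$.
\item No $\hat l_j$ with $j\in J$ exceeds $2t$. This fails with probability at most $2\nu Lp^2$.
\item There are no distinct $i,j\in J$ with $\hat l_i\ge t$ and $\hat l_i-h<\hat l_j\le\hat l_i$. Conditioning on $\hat l_i$ shows that this fails with probability at most
\[
(2\nu L)^2\cdot p\cdot h\nu\e^{-\nu(t-h)}=\frac{4\nu^3\e^{\nu h}}{\ln L}\ .
\]
\end{enumerate}
Suppose that all five hold. By (1) and (3), $\lone\ge t$. By (1) and (2), every piece longer than $t-h$ is a whole interval with index in $J$. Hence (4) gives $\lone\le2t$, and (5) gives $\ltwo\le\lone-h$.
\end{proof}

\end{document}
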